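# Exact asymptotics up to the boundary for the occupation measure of a Markov-modulated random walk in a convex cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Markov-modulated random walk on $\mathbb Z^d$ with nonzero drift, killed on leaving a convex cone. We prove an exact asymptotic formula for its occupation measure that holds uniformly as the endpoint tends to infinity, including along faces and edges. No smoothness of the cone is assumed. In the orthant this gives the exact polynomial correction to Ozawa's exponential rate along every lattice ray. In general it identifies the full Martin boundary.

## 1. Introduction

Let $Z_n=(X_n,J_n)$ be a random walk on $\mathbb Z^d$ modulated by a finite Markov chain $J_n$, and let $\tau$ be the exit time of $X$ from a cone. The *occupation measure*, or Green function, is
$$G(\xi,\eta)=\sum_{n\ge0}\mathbb P_\xi(Z_n=\eta,\ \tau>n).$$
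For skip-free walks in $\mathbb Z_+^2$, Ozawa [O1] determined $\lim_k k^{-1}\log G(\xi,(k\mathbf c+b,j))$ for vectors $\mathbf c$ of positive integers.

### Best previous results

* **Modulated walks.** Ozawa [O2] extended the logarithmic result to $\mathbb Z_+^d$. Without killing, exact asymptotics are due to Ney and Spitzer [NS] for one phase, and to Dussaule [Du] and Ballu [Ba] with modulation. For the related stationary distribution of a reflected walk in $\mathbb Z_+^2$, exact asymptotics along rays are in [OK, O3].
* **Killed walks without modulation.** Ignatiouk-Robert [I4] obtained exact asymptotics of $G$ in any open cone, uniformly on compact sets of *interior* directions. In the quadrant, Kurkova and Raschel [KR] treat small-step walks, and Nguyen and Wachtel [NW] prove local limit theorems for drift along an axis. Centred walks are treated in [DW, DRTW].
* **Martin boundary with drift, without modulation.** It is known for half-spaces [I1], the quadrant [IL], and convex cones with $C^1$ boundary [I3]. For the orthant, [I2] reduces it to the uniqueness problem for centred walks studied in [DRTW]. For a general convex cone, [I3] handles the directions in which the tilted walk has infinite mean exit time.

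### What is new

Theorem 1 gives exact asymptotics with modulation, in every dimension $d\ge2$ and every convex cone, with no restriction on how the endpoint tends to infinity. Theorem 2 specialises it to Ozawa's setting. Theorem 3 gives the Martin boundary without the $C^1$ assumption.

To my knowledge, the uniformity up to the boundary in Theorem 1, and Theorem 3 for general convex cones, are new even without modulation. Convexity is essential to the proof, so the non-convex cones of [I4] are not covered.

Tilting and summing a local limit theorem over time is the method of [NS]. Running the walk and its reversal away from the boundary, then comparing with Brownian motion, follows [DW]. The main new tool is Theorem 4, a comparison with small *relative* error, proved by induction on the distance to the boundary.

## 2. Setting and results

Let $d\ge2$ and let $S$ be finite. The chain $Z$ on $\mathbb Z^d\times S$ moves from $(x,i)$ to $(x+z,j)$ with probability $a_{ij}(z)$. We always write $\xi=(x,i)$ and $\eta=(y,j)$. Put
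$$A(\theta)=\sum_z e^{\theta\cdot z}a(z),\qquad \Lambda(\theta)=\log\operatorname{spr}A(\theta),\qquad \Gamma=\{\Lambda\le0\},$$
with $\Lambda=\infty$ where $A$ is not finite. Let $\mathcal O$ be the interior of the set where $A$ is finite.

Let $K\neq\mathbb R^d$ be a nonempty open convex cone, and let $D$ be either $K$ or $\overline K$. Put $\tau=\inf\{n\ge0:X_n\notin D\}$ and $\mathcal E=(D\cap\mathbb Z^d)\times S$. We assume:

* **(H1)** $Z$ is irreducible and aperiodic on $\mathbb Z^d\times S$.
* **(H2)** $\Gamma$ is a compact subset of $\mathcal O$, and the drift $\nabla\Lambda(0)$ is nonzero.
* **(H3)** The killed chain is irreducible on $\mathcal E$. For some $\mathbf e\in K\cap\mathbb Z^d$ with $\operatorname{dist}(\mathbf e,\partial K)\ge1$, we have $\inf_{(y,j)\in\mathcal E}G((y+\mathbf e,j),(y,j))>0$.

The assumptions of [O1] imply these. With bounded jumps, $\mathcal O=\mathbb R^d$ and irreducibility makes $\Gamma$ compact. For $D=[0,\infty)^d$ and $\mathbf e=(1,\dots,1)$, translating paths gives $G((y+\mathbf e,j),(y,j))\ge G((\mathbf e,j),(0,j))>0$.

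In general cones, (H3) follows from the communication condition of [I3]. Aperiodicity can always be arranged by making the chain lazy, which doubles $G$.

**Tilted chains.** For $\theta\in\mathcal O$ let $r,\ell$ be the right and left Perron vectors of $A(\theta)$, with $\sum r_i=\sum\ell_ir_i=1$. Put
$$\pi_i=\ell_ir_i,\qquad \mu=\nabla\Lambda(\theta),\qquad \Sigma=\nabla^2\Lambda(\theta).$$
The tilted law $\mathbb P^\theta$ and its reversal $\widehat{\mathbb P}^\theta$ have kernels
$$a^\theta_{ij}(z)=e^{\theta\cdot z-\Lambda(\theta)}a_{ij}(z)\,r_j/r_i,\qquad \widehat a^\theta_{ji}(-z)=\pi_ia^\theta_{ij}(z)/\pi_j .$$
The matrix $\Sigma$ is positive definite (Lemma 1). By (H2), $\theta\mapsto\mu/|\mu|$ is therefore a homeomorphism from $\partial\Gamma=\{\Lambda=0\}$ onto the unit sphere. For $y\ne0$, the maximiser $\theta(y)$ of $\theta\cdot y$ over $\Gamma$ is the point of $\partial\Gamma$ where $\mu$ has the direction of $y$. Put
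$$\partial_+\Gamma=\{\theta\in\partial\Gamma:\mu\in\overline K\},\qquad \kappa=(2\pi)^{-(d-1)/2}\big(\mu^{\mathsf T}\Sigma^{-1}\mu\,\det\Sigma\big)^{-1/2}.$$

**The cone.** Define the *depth* $\delta(x)=\sup\{t\in\mathbb R:x-t\mathbf e\in K\}$. It is concave, positively homogeneous and 1-Lipschitz. Moreover $\delta(x+t\mathbf e)=\delta(x)+t$ and $K=\{\delta>0\}$. On $K$ it is comparable to the distance to $\partial K$.

Let $u=u_\Sigma$ be the classical positive homogeneous solution of $\operatorname{tr}(\Sigma\nabla^2u)=0$ in $K$ that vanishes continuously on $\partial K$, normalised by $u(\mathbf e)=1$ (see [BS]). Its degree $p>0$ solves $p(p+d-2)=\lambda_1$, where $\lambda_1$ is the first Dirichlet eigenvalue of $\Sigma^{-1/2}K\cap\mathbb S^{d-1}$.

For integers $L\ge1$ set
$$\nu_L=\inf\{n\ge0:\delta(X_n)\ge L\},\qquad V_L(\eta)=\widehat{\mathbb E}^\theta_\eta\big[u(X_{\nu_L});\ \nu_L<\tau\big].$$
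All of $r,\ell,\pi,\mu,\Sigma,\kappa,u,p,V_L$ depend on $\theta$.

**Theorem 1.** *Assume (H1)–(H3). There are positive harmonic functions $H_\theta$, $\theta\in\partial_+\Gamma$, of the killed chain, pointwise continuous in $\theta$, such that*
$$H_\theta(\xi)=e^{\theta\cdot x}r_i\,\mathbb P^\theta_\xi(\tau=\infty)/u(\mu)\qquad\text{whenever }\mu\in K. \tag{1}$$
*Choose any integers $L(y)\le\log|y|$ with $L(y)\to\infty$ as $|y|\to\infty$. Put $\theta=\theta(y)$ and $N=|y|/|\mu|$. Then for each $\xi\in\mathcal E$, uniformly as $|y|\to\infty$ with $\eta\in\mathcal E$,*
$$G(\xi,\eta)\sim\kappa\,H_\theta(\xi)\,\ell_j\,V_{L(y)}(\eta)\,N^{-p-(d-1)/2}\,e^{-\theta\cdot y}. \tag{2}$$
*For large $|y|$, the ratio $V_{L(y)}(\eta)/u(y+\mathbf e)$ is bounded away from $0$ and $\infty$. If $\delta(y)\to\infty$, however slowly, then $V_{L(y)}(\eta)\sim u(y)$, and so*
$$G(\xi,\eta)\sim\kappa\,r_i\ell_j\,\mathbb P^\theta_\xi(\tau=\infty)\,N^{-(d-1)/2}e^{-\theta\cdot(y-x)}.$$

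**Theorem 2 (rays in the orthant).** *Assume (H1)–(H3) with $D=[0,\infty)^d$. Let $\mathbf c\in\mathbb Z_+^d\setminus\{0\}$ and $\theta=\theta(\mathbf c)$, and let $I$ be the set of zero coordinates of $\mathbf c$. Let $u_I,p_I$ be the function and degree above for the cone $(0,\infty)^I$ and the submatrix $\Sigma_{II}$, with $u_I=1$ if $I=\emptyset$ and $u_I(t)=t$ if $|I|=1$.*

*There are a constant $C_{\mathbf c}>0$ and a positive function $V^I$, equal to $1$ if $I=\emptyset$, such that for every $\xi\in\mathcal E$, $j\in S$ and $b\in\mathbb Z^d$ with $b_I\ge0$,*
$$G(\xi,(k\mathbf c+b,j))\sim C_{\mathbf c}\,H_\theta(\xi)\,\ell_j\,V^I(b_I,j)\;k^{-(d-1)/2-p_I}\;e^{-\theta\cdot(k\mathbf c+b)}\qquad(k\to\infty).$$

Here $p_I$ equals $0$, $1$ and $\pi/\arccos(-\varrho)$ for $|I|=0,1,2$ respectively, where $\varrho$ is the correlation coefficient of $\Sigma_{II}$. In the setting of [O1], the correction is thus $k^{-1/2}$ on interior rays and $k^{-3/2}$ along the axes.

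**Theorem 3 (Martin boundary).** *Assume (H1)–(H3). A sequence $(y_k,j_k)\in\mathcal E$ with $|y_k|\to\infty$ converges in the Martin compactification if and only if $y_k/|y_k|$ converges. The Martin boundary is homeomorphic to $\overline K\cap\mathbb S^{d-1}$, and all its points are minimal. The minimal harmonic functions are the positive multiples of the $H_\theta$.*

For the last statement put
$$q_n(\xi,\eta)=\mathbb P^\theta_\xi(Z_n=\eta,\tau>n)/\pi_j .$$
Let $g_t(x,y)$ be the transition density of Brownian motion with drift $\mu$ and covariance $\Sigma$, killed on leaving $K$.

**Theorem 4.** *Assume only (H1). Let $\Theta\subset\mathcal O$ be compact and let $\gamma>0$. There are $L_0,C,c>0$ such that*
$$|q_n(\xi,\eta)-g_n(x,y)|\le CL^{-c}\big(g_n(x,y)+n^{-\gamma}\big)$$
*whenever $\theta\in\Theta$, $L\ge L_0$ and $\min\{n,\delta(x),\delta(y)\}\ge L$.*

The point is that $L$ need not grow with $n$.

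**Conventions.** Constants $C,c>0$ may change from line to line. They are uniform for $\theta$, or the positive definite matrix $\Sigma$, in a compact set. From now on $\mathbb P$ and $\widehat{\mathbb P}$ denote the tilted laws. We write $W$ for centred Brownian motion with covariance $\Sigma$, $\varphi_t$ for the density of $W_t$, and $[z]$ for the lattice point nearest to $z$.

## 3. The free walk

The following facts are standard. We include the proof because we need uniformity in $\theta$.

**Lemma 1.** *Under (H1), $\Sigma$ is positive definite. Uniformly for $\theta$ in a compact subset of $\mathcal O$:*

(a) $\mathbb P_\xi(\max_{t\le n}|X_t-x-t\mu|\ge s)\le C\exp(-c\min\{s^2/n,s\})$.

(b) *If $n$ is large and $|y-x-n\mu|\le2n^{0.55}$, then*
$$\mathbb P_\xi(Z_n=\eta)=(1+O(n^{-1/3}))\,\pi_j\,\varphi_n(y-x-n\mu).$$

*Proof.* By (H1) there is $n_0$ such that the $n_0$-step transition from $(0,i)$ to $(z,j)$ is possible for all $i,j$, whenever $z$ is $0$ or a coordinate unit vector. Hence, entrywise,
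$$|A(\theta+\mathrm i\zeta)^{n_0}|\le(1-c|\zeta|^2)A(\theta)^{n_0},\qquad\zeta\in[-\pi,\pi]^d.$$
So $\Sigma$ is positive definite, and $\mathbb E_{(0,i)}[e^{\mathrm i\zeta\cdot X_n};J_n=j]=O(e^{-cn|\zeta|^2})$. For small $\zeta$, perturbation of the simple dominant eigenvalue shows that this expectation equals
$$e^{n(\Lambda(\theta+\mathrm i\zeta)-\Lambda(\theta))}(\pi_j+O(|\zeta|))+O(e^{-cn}).$$
Fourier inversion gives $\mathbb P_\xi(Z_n=\eta)=\pi_j\varphi_n(v)+O(n^{-(d+1)/2})$, where $v=y-x-n\mu$.

For (b), apply this at the point $\theta'=\theta+O(n^{-0.45})$ where $\nabla\Lambda(\theta')=(y-x)/n$. By Taylor's formula, changing measure back to $\theta$ multiplies the probability by
$$\exp\big(-v^{\mathsf T}\Sigma^{-1}v/(2n)+O(n^{-0.35})\big).$$

For (a), apply Doob's inequality to the martingales
$$e^{\lambda\cdot(X_t-x)-t(\Lambda(\theta+\lambda)-\Lambda(\theta))}\,r_{J_t}(\theta+\lambda)/r_{J_t}(\theta),$$
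with $\lambda$ equal to $\pm c\min\{s/n,1\}$ times a coordinate vector. ∎

The reversed chain also satisfies (H1). It has drift $-\mu$ and the same $\Sigma$ and $\pi$, and Lemma 1 applies to it. Reversing paths gives
$$q_n(\xi,\eta)=\widehat q_n(\eta,\xi),\qquad g_t(x,y)=\widehat g_t(y,x). \tag{3}$$

## 4. Brownian survival probabilities

For $x,m\in K$ let
$$F(x,m)=P(x+tm+W_t\in K\text{ for all }t\ge0)>0,$$
and put $F=0$ elsewhere. Time inversion and scaling give
$$F(x,m)=F(m,x),\qquad F(\lambda x,m)=F(x,\lambda m)\quad(\lambda>0).$$
The function $F$ is *increasing*, meaning that $F(x+w,m)\ge F(x,m)$ for $w\in\overline K$. It is log-concave in $x$, because $K$ is convex and Gaussian measures are log-concave [Bo].

The Brownian bridge from $x$ to $y$ of duration $t$ can be written at time $s$ as $(1-s/t)(x+s'y/t+W_{s'})$, where $s'=st/(t-s)$. So it stays in $K$ with probability
$$F_t(x,y):=F(x,y/t)=F_t(y,x),$$
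and
$$g_t(x,y)=\varphi_t(y-x-t\mu)\,F_t(x,y). \tag{4}$$

**Lemma 2.** *There is a constant $\alpha$ such that, for $x,m\in K$ and $w\in\mathbb R^d$,*
$$F(x+w,m)\le(1+|w|/\delta(x))^\alpha F(x,m). \tag{5}$$
*Consequently the same bound holds for $F_t$ in each of its two variables.*

*Proof.* Let $\rho=\delta(x)$. Consider the event that $\delta(W_t)>-\rho$ for $t\le\rho^2$ and $\delta(W_{\rho^2})>\rho$. By scaling, its probability is at least some $c>0$ independent of $\rho$. On this event, $x+tm+W_t$ stays in $K$ until time $\rho^2$ and then lies in $x+\rho\mathbf e+K$. Thus
$$F(x,m)\ge cF(x+\delta(x)\mathbf e,m).$$

The function $\psi(s)=\log F(x+s\mathbf e,m)$ is concave. The last inequality, applied at the point $x+s\mathbf e-\frac{\rho+s}2\mathbf e$, gives $\psi(s)-\psi(s-\frac{\rho+s}2)\le\log(1/c)$. Hence $\psi'(s)\le\alpha/(\rho+s)$ with $\alpha=2\log(1/c)$. Integrate over $[0,|w|]$ and use $|w|\mathbf e-w\in\overline K$. ∎

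The next lemma replaces all smoothness assumptions on $K$.

**Lemma 3.** *The function $U(z,m)=F(z,m)/u(m)$ extends to a positive function that is jointly continuous in $\Sigma$, $z\in K$ and $m\in\overline K$. For bounded $m$ it satisfies $U(z,m)\le C(1+|z|)^\alpha$. The function $u$ is increasing and satisfies (5), and $p$ is continuous in $\Sigma$.*

*Proof.* **Step 1: $F(x,m)$ is continuous in $\Sigma$.** Realise $W$ as $\Sigma^{1/2}$ times a standard Brownian motion. Almost surely, $\iota=\inf_t\delta(x+tm+W_t)$ is attained and is continuous in $\Sigma$, since $W_t=o(t)$. By (5),
$$P(\iota=0)=\lim_{s\downarrow0}F(x+s\mathbf e,m)-F(x,m)=0.$$
So $F(x,m)=P(\iota>0)$ is continuous in $\Sigma$.

**Step 2: $R(z,m)=F(z,m)/F(\mathbf e,m)$ extends continuously to $m\in\overline K$.** Put $f=F(\cdot,\mathbf e)$. Start Brownian motion with drift $\mathbf e$ at $m\in K$, and condition it to stay in $K$ forever. The resulting process $Y^m$ solves
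$$dY=(\mathbf e+\Sigma\nabla\log f(Y))\,dt+dW.$$
The drift is smooth in $K$, so the solution is strong and unique. Drive $Y^m$ and $Y^{m'}$ by the same $W$. Concavity of $\log f$ gives
$$\frac d{dt}\big|\Sigma^{-1/2}(Y^m-Y^{m'})\big|^2=2(Y^m-Y^{m'})\cdot\big(\nabla\log f(Y^m)-\nabla\log f(Y^{m'})\big)\le0 .$$
Thus, for $\psi\in C_c^\infty(K)$, the quantity $E\psi(Y_1^m)$ is Lipschitz in $m$, locally uniformly in $\Sigma$. By (4) and the symmetry of $F$,
$$E\psi(Y^m_1)=\int\psi(z)\,\varphi_1(z-m-\mathbf e)\,f(z)\,R(z,m)\,dz. \tag{6}$$
By Step 1 this is continuous in $\Sigma$ for each $m\in K$. It therefore extends to a jointly continuous function of $\Sigma$ and $m\in\overline K$.

By (5), the functions $\log R(\cdot,m)$ are uniformly Lipschitz on compact subsets of $K$, and they vanish at $\mathbf e$. So along any sequence $(\Sigma_k,m_k)\to(\Sigma,m)$, the functions $R(\cdot,m_k)$ have positive, locally uniform subsequential limits. By (6), these limits all coincide and depend only on $(\Sigma,m)$. This gives a positive, jointly continuous extension of $R$, with $R(z,m)\le(1+|z-\mathbf e|)^\alpha$.

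**Step 3.** The function $u$ is harmonic, vanishes on $\partial K$ and grows polynomially. So it is invariant for the killed driftless semigroup. By (4), this says that
$$\frac{u(m)}{F(\mathbf e,m)}=M(m):=\int_K\varphi_1(z-m)R(z,m)u(z)\,dz .$$
For fixed $\Sigma$, dominated convergence shows that $M$ is positive and continuous on $\overline K$. Since $F(z,\varepsilon\mathbf e)=F(\mathbf e,\varepsilon z)$, we get
$$R(z,\varepsilon\mathbf e)=u(z)M(\varepsilon\mathbf e)/M(\varepsilon z).$$
Letting $\varepsilon\to0$ shows that $u=R(\cdot,0)$.

Hence $u$ is increasing, satisfies (5), and is jointly continuous in $(\Sigma,z)$. In particular $p=\log_2u(2\mathbf e)$ is continuous. Now $M$ is jointly continuous as well, and $U=R/M$ has the stated properties. ∎

## 5. Proof of Theorem 4

We first treat endpoints whose depth is almost of order $\sqrt n$ or larger.

**Lemma 4.** *If $\delta(x),\delta(y)\ge n^{0.45}$, then*
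$$|q_n(\xi,\eta)-g_n(x,y)|\le Cn^{-0.01}g_n(x,y)+Ce^{-n^c}.$$

*Proof.* We may assume $n$ is large. Put $m=\lceil n^{0.2}\rceil$, $\rho=n^{0.44}$ and $v=y-x-n\mu$. Choose integers $0=t_0<\dots<t_m=n$ whose gaps $\Delta_k$ are within $1$ of $n/m$.

We compare two measures on paths from $x$ to $y$. The *walk measure* is $\mathbb P_\xi(\,\cdot\,,Z_n=\eta)/\pi_j$. The *Brownian measure* is $\varphi_n(v)$ times the law of the bridge. The *skeleton* $(z_k)$ of a path consists of its positions at the times $t_k$, rounded to the lattice. Call a skeleton *regular* if $|z_k-z_{k-1}-\Delta_k\mu|\le\rho$ for all $k$.

Apply Lemma 1(b) on each block and sum over the intermediate phases. The walk mass of a regular skeleton is then
$$(1+O(n^{-1/15}))\prod_{k=1}^m\varphi_{\Delta_k}(z_k-z_{k-1}-\Delta_k\mu).$$
Its Brownian mass is the integral of the same product over the unit cubes around $z_1,\dots,z_{m-1}$. On these cubes the logarithm of the product varies by $O(m\rho/n^{0.8})=O(n^{-0.16})$. So the two masses agree up to a factor $1+O(n^{-1/15})$.

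Call a path *good* if its skeleton is regular and the path stays within $2\rho$ of the linear interpolation of the skeleton. Paths that are not good have mass at most $Ce^{-n^c}$ under both measures. For the walk this follows from Lemma 1(a). For an irregular Brownian skeleton, bound the offending Gaussian factor by its supremum over $\{|w|\ge\rho/2\}$ and integrate out the other factors. The Brownian deviations within blocks are centred bridges, which have Gaussian tails.

Now use that $\delta$ is concave and 1-Lipschitz.

* A surviving walk has $\delta(z_k)\ge0$ for all $k$. Every good Brownian path with such a skeleton has $\delta>-3\rho$ throughout.
* A Brownian path with $\delta>3\rho$ throughout has $\delta(z_k)>2\rho$ for all $k$. Every good walk path with such a skeleton survives.

Summing over skeletons gives, up to factors $1+O(n^{-1/15})$ and additive errors $O(e^{-n^c})$,
$$\varphi_n(v)F_n(x-3\rho\mathbf e,y-3\rho\mathbf e)\le q_n(\xi,\eta)\le\varphi_n(v)F_n(x+3\rho\mathbf e,y+3\rho\mathbf e).$$
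By Lemma 2, both bounds equal $(1+O(n^{-0.01}))g_n(x,y)$. ∎

*Proof of Theorem 4.* Fix an integer $n_*$. Let $\varepsilon(L_1,L_2)$ be the supremum of
$$\frac{|q_n(\xi,\eta)-g_n(x,y)|}{g_n(x,y)+n^{-\gamma}} \tag{7}$$
over $\theta\in\Theta$, states with $\delta(x)\ge L_1$ and $\delta(y)\ge L_2$, and $\min\{L_1,L_2\}\le n\le n_*$. It is finite, and we set it to $0$ if the range is empty.

We will show that, for large $L$ and $L'\in\{L,2L\}$,
$$1+\varepsilon(L,L')\le(1+CL^{-c})\,(1+\varepsilon(2L,L')), \tag{8}$$
with constants independent of $n_*$. By (3), the same holds with the two arguments of $\varepsilon$ interchanged. Therefore
$$1+\varepsilon(L,L)\le(1+CL^{-c})^2(1+\varepsilon(2L,2L)).$$
Iterating until $2^kL>n_*$ gives $\varepsilon(L,L)\le CL^{-c}$. Since $n_*$ is arbitrary, this proves the theorem.

To prove (8), take $n,\xi,\eta$ in the range of $\varepsilon(L,L')$, and put $v=y-x-n\mu$. If $n\le L^{2.2}$, then (7) is at most $CL^{-0.01}$ by Lemma 4. If $|v|>\sqrt n\log n$, then (7) is at most $C/n\le C/L$ by Lemma 1(a) and (4).

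So assume $n>L^{2.2}$ and $|v|\le\sqrt n\log n$. Put $T=\lceil L^{2.1}\rceil$. For large $L$,
$$T/n\le2L^{-0.1},\qquad |v|/n\le T^{-1/2},\qquad L\ge T^{0.45}.$$
For $z\in\mathbb R^d$ write $w=z-x-T\mu$, and let
$$f(z)=g_T(x,z)\,g_{n-T}(z,y)=\varphi_T(w)\varphi_{n-T}(v-w)\cdot F_T(x,z)F_{n-T}(z,y).$$
Then $\int f=g$, where $g:=g_n(x,y)$. Also
$$\big|\nabla_w\log\big(\varphi_T(w)\varphi_{n-T}(v-w)\big)\big|\le C(|w|+\sqrt T)/T. \tag{9}$$

**Step 1: tails.** We claim that
$$g_{n-T}(z,y)\le T^Ce^{C|w|/\sqrt T}\,g. \tag{10}$$
For the Gaussian factor, $\varphi_{n-T}(v-w)\le Ce^{C|v||w|/n}\varphi_n(v)$. By Lemma 2,
$$F_{n-T}(z,y)\le(1+CT+|w|)^\alpha F_{n-T}(x,y).$$

It remains to compare $F_{n-T}(x,y)$ with $F_n(x,y)$. Let $C_1=2+\sup_\Theta|\mu|$, and consider the bridge of duration $n$ from $x+C_1T\mathbf e$ to $y$. Its slope has norm at most $C_1-1$. So with probability at least $1/2$ it remains at distance less than $C_1T$ from its start during $[0,T]$, and hence inside $x+K$. The Markov property, monotonicity and Lemma 2 give
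$$F_{n-T}(x,y)\le2F_n(x+C_1T\mathbf e,y)\le CT^\alpha F_n(x,y).$$
This proves (10).

Lemma 1(a) shows that $e^{C|X_T-x-T\mu|/\sqrt T}$ has bounded second moment for large $T$. So (10), Cauchy–Schwarz and the tail bounds give
$$\int_{|w|>\frac12\sqrt T\log T}f\;+\;\mathbb E_\xi\big[g_{n-T}(X_T,y);\,|X_T-x-T\mu|>\sqrt T\log T\big]\le T^Ce^{-c\log^2T}g\le Cg/L. \tag{11}$$

**Step 2: the boundary layer has little mass.** Let
$$B_0=\{z:0<\delta(z)\le5L,\ |w|\le\sqrt T\log T\}.$$
The translates $B_0+5Lk\mathbf e$, for integers $0\le k\le L^{0.04}$, are disjoint. Such a translation increases both $F$-factors of $f$. By (9), it changes the logarithm of the Gaussian factors by $O(L^{1.04}T^{-1/2}\log T)=o(1)$. So each translate has at least half the $f$-mass of $B_0$. With (11), this gives
$$\int_{\delta(z)\le5L}f\le CL^{-0.04}g. \tag{12}$$

**Step 3: passing to the lattice.** For $B\subset\mathbb Z^d\cap\{\delta\ge2L\}$ put
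$$\Psi(B)=\mathbb E_\xi[g_{n-T}(X_T,y);\ \tau>T,\ X_T\in B].$$
We claim that
$$\Psi(B)=\int_{[z]\in B}f(z)\,dz+O(L^{-c})\,g.$$
Lattice points with $|w|>\sqrt T\log T$ contribute $O(g/L)$ to both sides, by (11).

At the other points, apply Lemma 4 at time $T$ and sum over the final phase. By (10), the additive errors total at most $T^Ce^{-T^c}g$. By (9) and Lemma 2, $f$ varies by a factor $1+O(1/L)$ on the unit cube around each such point. This proves the claim.

Combining the claim with (12),
$$\Psi(\{\delta\ge2L\})=(1+O(L^{-c}))\,g,\qquad\Psi(\{2L\le\delta<4L\})=O(L^{-c})\,g. \tag{13}$$

**Step 4: the induction step.** Write $\varepsilon=\varepsilon(2L,L')$. By the Markov property,
$$q_n(\xi,\eta)=\mathbb E_\xi[q_{n-T}(Z_T,\eta);\tau>T]=Q_1+Q_2,$$
where $Q_1$ is the part with $\delta(X_T)\ge2L$ and $Q_2$ is the rest. Since $n-T\ge2L$, the definition of $\varepsilon$ and (13) give
$$|Q_1-g|\le\big(\varepsilon+CL^{-c}(1+\varepsilon)\big)g+\varepsilon(n-T)^{-\gamma}\,\mathbb P_\xi(\delta(X_T)\ge2L).$$

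To bound $Q_2$, translate each contributing path by $2L\mathbf e$. The new path has the same probability and survives. It runs from $x'=x+2L\mathbf e$ to $y'=y+2L\mathbf e$, and its depth at time $T$ lies in $[2L,4L)$.

The pair $(x',y')$ has the same $v$, so (13) applies to it. Also $g_n(x',y')\le Cg$ by Lemma 2. Hence
$$0\le Q_2\le CL^{-c}(1+\varepsilon)g+\varepsilon(n-T)^{-\gamma}\,\mathbb P_\xi(\delta(X_T)<2L).$$
Add the two bounds and use $(n-T)^{-\gamma}\le(1+CL^{-0.1})n^{-\gamma}$. Then (7) is at most $\varepsilon+CL^{-c}(1+\varepsilon)$, which proves (8). ∎

## 6. Proof of Theorem 1

From now on we assume (H1)–(H3), and $\theta$ ranges over the compact set $\partial_+\Gamma$. Undoing the tilt gives
$$G(\xi,\eta)=e^{\theta\cdot(x-y)}r_i\ell_j\sum_{n\ge0}q_n(\xi,\eta). \tag{14}$$

**Lemma 5.** *Let $L$ be large and put $\sigma=\nu_L\wedge\tau$. For every starting state in $\mathcal E$:*

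(a) *Under both $\mathbb P$ and $\widehat{\mathbb P}$, the probability that $\sigma+|X_\sigma-X_0|>s$ is at most $Ce^{-cs/L^3}$.*

(b) $\widehat{\mathbb P}(\nu_L<\tau)\ge c^L$.

*Proof.* (a) Let $t=L^3$. By Lemma 1, the total variation distance between $X_t-X_0$ and $[t\mu+W_t]$ tends to $0$ uniformly as $L\to\infty$.

We can write $W_t$ as $c\sqrt t\,\mathcal N\mathbf e$ plus an independent Gaussian vector, where $\mathcal N$ is a standard normal variable. Since $\delta(z+s\mathbf e)=\delta(z)+s$, the variable $\delta(x+t\mu+W_t)$ has density at most $C/\sqrt t$. Hence
$$\mathbb P_\xi(0\le\delta(X_t)<L)\le CL^{-1/2}+o(1)\le1/2\qquad\text{for all }\xi.$$
The Markov property gives $\mathbb P_\xi(\sigma>kL^3)\le2^{-k}$. For the displacement, use this bound on $\{\sigma>cs\}$ and Lemma 1(a) up to time $cs$, with $c$ small. The reversed chain is treated in the same way.

(b) By (H2), $\Lambda(\theta_0)<0$ for some $\theta_0$. The $n$-step return probabilities are the same for the original, tilted and reversed chains, and they are at most $e^{n\Lambda(\theta_0)}$. So the diagonal Green functions are uniformly bounded.

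The Green function of the killed reversed chain from $(y,j)$ to $(y+\mathbf e,j)$ equals $e^{-\theta\cdot\mathbf e}G((y+\mathbf e,j),(y,j))$. By (H3) it is bounded below. Hence the reversed chain goes from $(y,j)$ to $(y+\mathbf e,j)$ before $\tau$ with probability at least $c$. Repeat this $L$ times. ∎

For large $L$ define
$$h_L(\xi)=\mathbb E_\xi[U(X_{\nu_L},\mu);\ \nu_L<\tau].$$
It is positive by irreducibility. By Lemmas 3 and 5(a), $h_L(\xi)\le C_L(1+|x|)^\alpha$. The same lemmas show that the defining sum over paths converges uniformly in $\theta$, so $h_L(\xi)$ is continuous in $\theta$.

**Proposition 6.** *There are $L_0,C,c$, depending only on the chain and the cone, with the following property. Fix $\xi\in\mathcal E$, $L\ge L_0$ and $M\ge0$, and let $N$ be a sufficiently large real number. Then for all $\theta\in\partial_+\Gamma$, all $\eta\in\mathcal E$ with $|y-N\mu|\le M$, and all $L'$ with $L\le L'\le2\log N$,*
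$$\left|\frac{\sum_nq_n(\xi,\eta)}{\kappa\,h_L(\xi)\,V_{L'}(\eta)\,N^{-p-(d-1)/2}}-1\right|\le CL^{-c}\le\frac12. \tag{15}$$

*Proof.* We have $u\ge1$ on $\{\delta\ge1\}$, so Lemma 5(b) gives $V_{L'}(\eta)\ge c^{2\log N}$. For large $N$, the denominator in (15) is therefore at least $N^{-C_0}$, where $C_0$ depends only on the chain and the cone. We use Theorem 4 with $\gamma=C_0+2$. Call an error *negligible* if it decays faster than every power of $N$.

By Lemma 1(a), the terms with $|n-N|>\sqrt N\log N$ have negligible sum. Consider the remaining $n$. Define
$$\mathcal A=\{\nu_L<\tau,\ \nu_L+|X_{\nu_L}-X_0|\le N^{1/4}\}$$
for the chain started at $\xi$. Let $\widehat{\mathcal A}$ be the same event, with $L'$ in place of $L$, for an independent reversed chain $\widehat Z$ started at $\eta$. Denote the two stopping times by $\nu$ and $\widehat\nu$.

Among surviving paths of length $n$ from $\xi$ to $\eta$, those which violate $\mathcal A$, or whose reversal violates $\widehat{\mathcal A}$, have negligible mass by Lemma 5(a). Cut the other paths at times $\nu$ and $n-\widehat\nu$. With $n'=n-\nu-\widehat\nu$, this gives
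$$q_n(\xi,\eta)=\mathbb E_\xi\otimes\widehat{\mathbb E}_\eta\big[q_{n'}(Z_\nu,\widehat Z_{\widehat\nu});\ \mathcal A\times\widehat{\mathcal A}\big]+\text{negligible}.$$

Put $z=X_\nu$ and $w=\widehat X_{\widehat\nu}$. Both have depth at least $L$. By Theorem 4, (4) and the homogeneity of $u$,
$$q_{n'}(Z_\nu,\widehat Z_{\widehat\nu})=(1+O(L^{-c}))\,\varphi_{n'}(w-z-n'\mu)\,U(z,w/n')\,u(w)\,(n')^{-p}+O(N^{-\gamma}).$$
On $\mathcal A\times\widehat{\mathcal A}$ we have, uniformly,
$$w-z=N\mu+O(N^{1/4}),\qquad |w/n'-\mu|\le N^{-1/3},\qquad n'=N+O(\sqrt N\log N).$$
Summing over our range of $n$ gives a Riemann sum:
$$\sum_n\varphi_{n'}(w-z-n'\mu)\sim\int_{\mathbb R}\varphi_N(s\mu)\,ds=\kappa N^{-(d-1)/2}.$$

Bound $U(z,w/n')$ between the infimum $U^-(z)$ and the supremum $U^+(z)$ of $U(z,m)$ over $m\in\overline K$ with $|m-\mu|\le N^{-1/3}$. The expectation then factorises.

By Lemmas 3 and 5(a), $\mathbb E_\xi[U^\pm(X_\nu);\mathcal A]\to h_L(\xi)$ uniformly in $\theta$. By Lemma 5(a) and the polynomial growth of $u$, $\widehat{\mathbb E}_\eta[u(w);\widehat{\mathcal A}]$ differs from $V_{L'}(\eta)$ by a negligible amount. All additive errors sum to $o(N^{-C_0})$. This proves (15), after enlarging $L_0$. ∎

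*Proof of Theorem 1.* **Construction of $H_\theta$.** Given $\theta\in\partial_+\Gamma$, take $y=[N\mu+d\,\mathbf e]$, which lies in $K$. For $L_0\le L_1\le L_2$, apply (15) with $(L,L')=(L_1,L_2)$ and with $(L,L')=(L_2,L_2)$. Dividing the two estimates gives
$$h_{L_2}(\xi)/h_{L_1}(\xi)=1+O(L_1^{-c}),$$
and this ratio lies in $[1/3,3]$. Both statements are uniform in $\xi$ and $\theta$. So $h=\lim_Lh_L$ exists, is positive, and is continuous in $\theta$. It satisfies
$$h=(1+O(L^{-c}))h_L,\qquad h(\xi)\le C(1+|x|)^\alpha. \tag{16}$$

If $\delta(x)<L$, then $h_L(\xi)=\mathbb E_\xi[h_L(Z_1);\tau>1]$. By (16) this identity passes to the limit. Therefore
$$H_\theta(\xi):=e^{\theta\cdot x}r_i\,h(\xi)$$
is harmonic for the original killed chain.

Suppose $\mu\in K$. Then $u(\mu)h_L(\xi)=\mathbb E_\xi[F(X_{\nu_L},\mu);\nu_L<\tau]$, and
$$1\ge F(X_{\nu_L},\mu)\ge F(L\mathbf e,\mu)\to1.$$
By the law of large numbers, the $\nu_L$ are finite almost surely, and they increase to infinity. Hence $u(\mu)h(\xi)=\mathbb P_\xi(\tau=\infty)$, which is (1).

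**Asymptotics.** Apply (15) with $\theta=\theta(y)$, $M=0$ and $L'=L(y)$. Use (14) and (16), let $|y|\to\infty$, and then let $L\to\infty$. This proves (2).

**The factor $V$.** Comparing (15) for $L'=L$ and for $L'=L(y)$ shows that, for large $|y|$, the ratio $V_{L(y)}(\eta)/V_L(\eta)$ is $1+O(L^{-c})$ and lies in $[1/3,3]$.

If $\delta(y)\ge L$, then $V_L(\eta)=u(y)=N^pu(\mu)$. Together with (1), this proves the assertions for $\delta(y)\to\infty$.

In general, take $L=L_0$ and write $w=X_{\nu_{L_0}}$. By Lemma 3, $u(w)$ and $u(y+\mathbf e)$ agree within a factor $(1+|w-y-\mathbf e|)^\alpha$. Lemma 5(a) then gives $V_{L_0}(\eta)\le Cu(y+\mathbf e)$.

Parts (a) and (b) of Lemma 5 give $\widehat{\mathbb P}_\eta(\nu_{L_0}<\tau,\ |w-y|\le C)\ge c$. Hence $V_{L_0}(\eta)\ge cu(y+\mathbf e)$. ∎

## 7. Proofs of Theorems 2 and 3

*Proof of Theorem 2.* We use the boundary Harnack principle in the following form [JK]. If two positive harmonic functions in a Lipschitz domain vanish continuously on the boundary near a boundary point, then their ratio has a finite positive limit at that point.

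Near $\mathbf c$, the cone $K$ coincides with $\{z:z_I>0\}$. Both $u(z)$ and $u_I(z_I)$ are harmonic there after the change of variables $z\mapsto\Sigma^{-1/2}z$. So $u(z)/u_I(z_I)\to\lambda\in(0,\infty)$ as $z\to\mathbf c$ in $K$. For $I=\emptyset$ this is just continuity. By homogeneity,
$$k^{p_I-p}\,u(k\mathbf c+w)\to\lambda\,u_I(w_I)\qquad\text{whenever }w_I>0.$$

Fix $L\ge L_0$, and start the reversed chain at $(k\mathbf c+b,j)$, using the same increments for all $k$. Let $\nu_L^I$ and $\tau^I$ be the analogues of $\nu_L$ and $\tau$ that involve only the coordinates in $I$. For $I=\emptyset$ they are $0$ and $\infty$.

On any fixed time interval, the coordinates outside $I$ are irrelevant once $k$ is large. Lemma 5(a) bounds the stopping time and the displacement uniformly in $k$. Together with
$$u(k\mathbf c+w)\le(1+|w-\mathbf e|)^\alpha u(k\mathbf c+\mathbf e),$$
it gives uniform integrability. Therefore
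$$k^{p_I-p}\,V_L(k\mathbf c+b,j)\to\lambda V_L^I,\qquad V^I_L:=\widehat{\mathbb E}_{(b,j)}\big[u_I\big((X_{\nu_L^I})_I\big);\ \nu_L^I<\tau^I\big].$$
The number $V_L^I$ is finite, is positive by Lemma 5(b), and depends on $b$ only through $b_I$.

Apply (14)–(16) with $N=k|\mathbf c|/|\mu|$, $M=|b|$ and $L'=L$. Put $C_{\mathbf c}=\lambda\kappa(|\mu|/|\mathbf c|)^{p+(d-1)/2}$. Then the sequence
$$\frac{G(\xi,(k\mathbf c+b,j))}{C_{\mathbf c}\,H_\theta(\xi)\,\ell_j\,k^{-(d-1)/2-p_I}\,e^{-\theta\cdot(k\mathbf c+b)}}$$
is eventually bounded away from $0$ and $\infty$, and all its limit points equal $(1+O(L^{-c}))V^I_L$. The sequence does not depend on $L$. Letting $L\to\infty$ shows that it converges, and that its limit is $V^I(b_I,j):=\lim_LV_L^I\in(0,\infty)$. ∎

*Proof of Theorem 3.* Fix a reference state $\xi_0$. By (2) and the continuity of $H_\theta$ in $\theta$,
$$\frac{G(\xi,\eta)}{G(\xi_0,\eta)}\to\frac{H_{\theta(\omega)}(\xi)}{H_{\theta(\omega)}(\xi_0)}\qquad\text{as }|y|\to\infty,\ \ y/|y|\to\omega\in\overline K\cap\mathbb S^{d-1}.$$
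Every such $\omega$ is the limiting direction of a sequence in $\mathcal E$. By compactness, we obtain a continuous surjection from $\overline K\cap\mathbb S^{d-1}$ onto the Martin boundary.

Under the Doob transform by $H_\theta$, an event $B$ determined by the first $n$ steps has probability $\mathbb E^\theta_\xi[h(Z_n);B,\tau>n]/h(\xi)$. By (16), Lemma 1(a) and Cauchy–Schwarz, the events $\{|X_n-x-n\mu|>n^{2/3}\}$ have summable probabilities. So $X_n/n\to\mu$ almost surely under this transform.

Different directions therefore give non-proportional functions. The surjection is thus injective, and hence a homeomorphism. The convergence criterion follows.

Finally, the Martin convergence theorem [Dy] states that the Doob transform by a positive harmonic function converges almost surely to a point of the minimal boundary. We have just shown that the transform by $H_{\theta(\omega)}$ converges to the point $\omega$. So every $\omega$ is minimal. ∎
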